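\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\s}{{\sf S}}
\newcommand{\ts}{\widetilde{\sf S}}
\newcommand{\ta}{\widetilde{\sf A}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\soc}{\mathrm{soc}\,}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
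\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{{\downarrow}}

\begin{document}

\title[Two-part spin decomposition numbers]{The decomposition numbers of two-part spin representations in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we determine all $p$-decomposition numbers of the irreducible spin representations of symmetric and alternating groups which are labeled by partitions with at most two parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\ts_n$ and $\ta_n$ be double covers of the symmetric group $\s_n$ and of the alternating group. The irreducible spin supermodules of $\ts_n$ are the $S(\la)$, with $\la$ a strict partition of $n$, in characteristic $0$, and the $D(\mu)$, with $\mu$ a restricted $p$-strict partition of $n$, in characteristic $p$, see \cite{BK1,BK2,K}. As a module, each of them is either irreducible or the sum of two non-isomorphic irreducible modules which differ by the sign representation (associate modules). We write $[S(\la)]$ for the class of a reduction modulo $p$ of $S(\la)$, identifying a supermodule with its parity shift.

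The multiplicities $[S(\la):D(\mu)]$ are known only in special situations. These include basic and second basic spin modules \cite{W}, blocks of weight 1 \cite{Mu} and RoCK blocks of abelian defect \cite{FKM}. The leading composition factor of each $S(\la)$ was found in \cite{BK3}, and the shape of the decomposition matrix for $p=3$ and $5$ was studied in \cite{ABO,BMO}.

For Specht modules labeled by partitions with at most two parts, all decomposition numbers are given by a theorem of James \cite[Theorem 24.15]{J}. The corresponding problem for spin representations was taken up by Morotti, in \cite{M1} for odd $p$ and in \cite{M2} for $p=2$. Let $n\geq 4$ and
\[m:=\lfloor (n-1-\de_{p\mid n})/2\rfloor-\de_{p=3},\]
where $\de_P$ is $1$ if $P$ holds and $0$ otherwise. By \cite[Theorems 1.1--1.3]{M1} there are pairwise non-isomorphic irreducible supermodules $D_0,\ldots,D_m$ such that every composition factor of $S((n-j,j))$ is some $D_k$ with $k\leq j$, and such that $D_j$ does occur if $j\leq m$. (For $n<p$ this is trivial.) Here $D_0$ is the basic spin supermodule. The same theorems give the partitions labeling the $D_k$ and the diagonal entries $[S((n-j,j)):D_j]$. They leave open the entries below the diagonal.

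In this paper we compute the whole matrix, for all $n$ and all odd $p$. Let $r\geq 1$ have $p$-adic expansion $r=a_tp^t+\ldots+a_1p+a_0$ with $a_t\neq0$. For an integer $s$ put
\[f(r,s):=\begin{cases}1,&\text{if }s=a_tp^t\pm a_{t-1}p^{t-1}\pm\ldots\pm a_0\text{ for some choice of signs},\\0,&\text{otherwise}.\end{cases}\]
All congruences in this paper are modulo $p$.

\begin{theor}\label{T1}
Let $p\nmid n$ and $0\leq j<n/2$. Then
\[[S((n-j,j))]=2^a\Big(\de_{p\mid j(n-j)}[D_0]+\sum_{k=1}^mf(n-2k,n-2j)[D_k]\Big),\]
where $a=1$ if $n$ is odd, $j>0$ and $p\mid j(n-j)$, and $a=0$ otherwise.
\end{theor}

If $p\mid n$, call an integer $k\geq1$ \emph{special} if $p\mid k$ or $k=n/2-1$.

\begin{theor}\label{T2}
Let $p\mid n$ and put $d_{j,k}:=f(n-1-2k,n-1-2j)$. Then $[S((n))]=(1+\de_{2\mid n})[D_0]$ and, for $1\leq j<n/2$,
\begin{align*}
[S((n-j,j))]={}&(2\de_{j\equiv0}+\de_{j\equiv\pm1}+\de_{j=n/2-1})[D_0]\\
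&+\sum_{k=1}^m(1+\de_{k\text{ special}})(d_{j,k}+d_{j-1,k})[D_k].
\end{align*}
\end{theor}

So all these multiplicities lie in $\{0,1,2,4\}$. The value $4$ occurs, for instance, as $[S((15,6)):D_3]$ when $p=3$. Since the matrix is triangular, the theorems also determine the dimensions of all the $D_k$. As an example, for $p=3$ and $n=9$ we obtain
{\small
\[\begin{array}{c|c|ccc}
&&D_0&D_1&D_2\\
&\dim&16&96&208\\
\hline
S((9))&16&1&0&0\\
S((8,1))&112&1&1&0\\
S((7,2))&320&1&1&1\\
S((6,3))&448&2&0&2\\
S((5,4))&224&1&0&1
\end{array}\]
}

We can also pass from supermodules to modules. Let $G:=\ts_n$ if $n$ is odd and $G:=\ta_n$ if $n$ is even. For $j\geq1$ we have $S((n-j,j))\da_G=S_j^+\oplus S_j^-$ with $S_j^\pm$ irreducible and non-isomorphic. On the other one of the two groups $S((n-j,j))$ is a multiple of a single irreducible module, so nothing further is needed there. The next theorem therefore completes the two-part rows of the decomposition matrices of both $\ts_n$ and $\ta_n$.

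\begin{theor}\label{T3}
Let $1\leq j<n/2$. If $p\mid j(n-j)$ then $S_j^+$ and $S_j^-$ have the same Brauer character. If $p\nmid j(n-j)$ then each $D_k$ occurring in $S((n-j,j))$ restricts to $G$ as a sum of two non-isomorphic irreducible modules $D_k^\pm$, and the signs can be chosen, for all such $j$ at once, so that the following hold.
\begin{enumerate}[label=\rm(\roman*),leftmargin=22pt]
\item If $p\nmid n$ then $[S_j^\pm]=\sum_{k}f(n-2k,n-2j)[D_k^\pm]$.
\item If $p\mid n$ then, with both sums taken over $1\leq k\leq m$,
\begin{align*}
[S_j^\pm]={}&\de_{j\equiv-1}[D_0^\pm]+(\de_{j\equiv1}+\de_{j=n/2-1})[D_0^\mp]\\
&+\sum_{k\text{ not special}}(d_{j,k}[D_k^\pm]+d_{j-1,k}[D_k^\mp])\\
&+\sum_{k\text{ special}}(d_{j,k}+d_{j-1,k})([D_k^+]+[D_k^-]).
\end{align*}
\end{enumerate}
\end{theor}

To prove these results we map the twisted group algebra of $\s_n$ to the tensor product $A$ of a Clifford algebra and a Temperley--Lieb algebra. The decomposition numbers of $A$ are those of James. The restriction of an irreducible $A$-module to $\ts_n$ is controlled by a single odd element $\theta\in A$. When $\theta$ is invertible the restriction is an irreducible supermodule or twice one. When $\theta^2=0$ additional basic spin factors appear, in the homology of $\theta$, and we count them by a parity argument.

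The construction draws on several known ideas. The algebra $A$ comes from Howe duality for commuting spin groups acting on spinors, see \cite{AR,We}. The element $\theta$ was suggested by Sergeev duality \cite{Se} for $\mathfrak q(2)$ and by Kostant's cubic Dirac operator \cite{Ko}, and its homology is modeled on Dirac cohomology \cite{HP}. A comparison of two-part modules with modules of a classical group, in characteristic 2, appears in \cite{GK}. No result of these papers is needed below, and \cite{M1} is used only to name the $D_k$.

Section \ref{sb} collects known results. The algebra $A$ is studied in Section \ref{sc} and its modules in Section \ref{sh}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}.

\section{Basic lemmas}\label{sb}

Fix a $p$-modular system $(K,\cO,F)$, with $F$ algebraically closed and $\fm$ the maximal ideal of $\cO$. We take $K$ large enough to split the algebras considered and to contain the finitely many square roots we use. The letter $\Bbbk$ stands for one of $K,\cO,F$.

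Spin modules of $\ts_n$ are the modules of the superalgebra $T_n$ with odd generators $t_1,\ldots,t_{n-1}$ and relations
\[t_i^2=1,\qquad (t_it_{i+1})^3=1,\qquad t_it_j=-t_jt_i\quad(|i-j|>1).\]
Spin modules of $\ta_n$ are the modules of its even part. We need two classical facts in characteristic $0$, see \cite{HH}. The constituents of $S(\la)\da_{T_{n-1}}$ are the $S(\mu)$ with $\mu$ a strict partition obtained by removing a node from $\la$. The characters of $S_j^+$ and $S_j^-$ differ only on elements of cycle type $(n-j,j)$.

Let $h_{p'}(\la)$ be the number of parts of $\la$ not divisible by $p$.

\begin{lemma}\label{Ltype}
A composition factor $D(\mu)$ of $S(\la)$ is a sum of two associate modules if and only if $n-h_{p'}(\la)$ is odd.
\end{lemma}

\begin{proof}
By \cite{BK1} or \cite[\S22.3]{K}, $D(\mu)$ is such a sum if and only if $n-h_{p'}(\mu)$ is odd. By block theory $\la$ and $\mu$ have the same number of nodes in columns congruent to $0$ or $1$. A row contains an odd number of these nodes exactly when its length is prime to $p$, so $h_{p'}(\la)$ and $h_{p'}(\mu)$ have the same parity.
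\end{proof}

We write $S^\la$ and $D^\la$ for the Specht modules and the irreducible modules of $\s_N$, over $F$ unless a subscript says otherwise.

\begin{lemma}\cite[Theorem 24.15]{J}\label{LJ}
For $0\leq j\leq N/2$ we have
\[[S^{(N-j,j)}]=\sum_{k=0}^jf(N+1-2k,N+1-2j)[D^{(N-k,k)}].\]
\end{lemma}

In $\Bbbk\s_N$ let $J_N:=\sum_{a<N}(a,N)$ and $z_N:=\sum_{a<b\leq N}(1-(a,b))$. Then
\begin{equation}\label{Ez}
z_N=z_{N-1}+N-1-J_N,
\end{equation}
and $z_N$ acts on $S^{(N-k,k)}$ as the scalar $k(N+1-k)$. The restriction of $S^{(N-k,k)}$ to $\s_{N-1}$ is filtered by $S^{(N-1-k,k)}$ and $S^{(N-k,k-1)}$, on which $J_N$ acts as $N-k-1$ and $k-2$. Terms not labeled by partitions are omitted.

For an $F\s_N$-module $X$ let $\Res_iX$ be the generalized $i$-eigenspace of $J_N$. For $\la=(a,b)$, the node $(1,a)$ has residue $a-1$ and is normal if and only if $a>b$. If $b>0$, the node $(2,b)$ has residue $b-2$ and is normal if and only if $b-2\not\equiv a$. Let $\eps_i(\la)$ be the number of normal nodes of residue $i$.

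\begin{lemma}\cite[Theorems 5.5.1 and 11.2.7]{K}\label{LK}
Let $\eps:=\eps_i(\la)$. If $\eps=0$ then $\Res_iD^\la=0$. Otherwise let $\mu$ be obtained from $\la$ by removing the lowest normal node of residue $i$. Then $\Res_iD^\la$ has head and socle isomorphic to $D^\mu$, and $D^\mu$ occurs in it $\eps$ times. Every other composition factor $D^\nu$ has $\eps_i(\nu)<\eps-1$. The largest Jordan block of $J_N$ on $\Res_iD^\la$ has size $\eps$.
\end{lemma}

\section{A Clifford algebra model}\label{sc}

Let $V$ be a free $\Bbbk$-module of finite rank with a symmetric bilinear form. Let $\cC(V)$ be the Clifford superalgebra of $V\oplus V\oplus V$. It is generated by odd elements $\ga_r(v)$ for $1\leq r\leq 3$, linear in $v\in V$, with
\[\ga_r(u)\ga_s(v)+\ga_s(v)\ga_r(u)=2\de_{r=s}(u,v).\]
It is free over $\Bbbk$ and commutes with base change, so identities over $\cO$ may be checked over $K$ and then reduced to $F$. With $[\cdot,\cdot]$ the ordinary commutator, put
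\[\tau(v):=-\sqrt{-1}\,\ga_1(v)\ga_2(v)\ga_3(v),\qquad \xi(u,v):=\frac14\sum_{r}[\ga_r(u),\ga_r(v)].\]
The map $\xi$ is bilinear and alternating, and
\begin{equation}\label{Ead}
[\xi(u,v),\ga_r(w)]=\ga_r\big((v,w)u-(u,w)v\big).
\end{equation}
If $(u,u)=1$ and $s_u$ is the reflection in $u$, then $\tau(u)^2=1$ and $\tau(u)\ga_r(v)\tau(u)=-\ga_r(s_uv)$. Hence
\begin{equation}\label{Econj}
\tau(u)\tau(v)\tau(u)=-\tau(s_uv),\qquad\tau(u)\xi(v,w)\tau(u)=\xi(s_uv,s_uw).
\end{equation}

Suppose that $V$ has an orthonormal basis $v_1,\ldots,v_N$. Let $C_N$ be the Clifford superalgebra on anticommuting odd generators $c_1,\ldots,c_N$ with $c_i^2=1$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_1\sigma_2=\sqrt{-1}\,\sigma_3$, and let $\sigma_r^{(i)}$ act on the $i$-th factor of $(\Bbbk^2)^{\otimes N}$. Then $\ga_r(v_i)\mapsto c_i\sigma_r^{(i)}$ identifies $\cC(V)$ with $C_N\otimes\End((\Bbbk^2)^{\otimes N})$. Let $P_{ij}$ exchange the tensor factors $i$ and $j$, so that $\sum_r\sigma_r^{(i)}\sigma_r^{(j)}=2P_{ij}-1$. Expanding the definitions gives
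\begin{gather}
\begin{split}
\tau\Big(\sum_ia_iv_i\Big)={}&\sum_ia_i^3c_i+\sum_{i\neq j}a_i^2a_j(2P_{ij}-1)c_j\\
&+2\sum_{i<j<k}a_ia_ja_k[P_{ij},P_{jk}]c_ic_jc_k,
\end{split}\label{Etau}\\
\xi(v_i,v_j)=(P_{ij}-\tfrac12)c_ic_j,\qquad\xi(v_i,v_j)^2=P_{ij}-\tfrac54\qquad(i\neq j).\label{Exi}
\end{gather}
Let $\TL_N$ be the image of $\Bbbk\s_N$ in $\End((\Bbbk^2)^{\otimes N})$ and put
\[A(V):=C_N\otimes\TL_N.\]
By \eqref{Etau} and \eqref{Exi}, $A(V)$ is the algebra generated by all $\tau(v)$ and $\xi(u,v)$, so it does not depend on the basis. By \eqref{Exi} the image of $z_N$ does not depend on the basis either. The two-part Specht modules are $\TL_N$-modules. The irreducible $\TL_N$-modules are the $S_K^{(N-k,k)}$ over $K$ and the $D^{(N-k,k)}$ over $F$.

Now give $K^n$ the form $(e_i,e_j)=\de_{i=j}/2$, and let $\La_n$ be the $\cO$-span of the roots $e_i-e_j$. The roots have norm $1$. The form on $\La_n$ is unimodular if $p\nmid n$, and then $\La_n$ has an orthonormal basis. For distinct $i,j,k$ put
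\[t_{ij}:=\tau(e_i-e_j),\qquad\xi_{ijk}:=\xi(e_i-e_j,e_j-e_k).\]
Both are alternating in their indices. By \eqref{Econj}, $t_i\mapsto t_{i,i+1}$ defines a homomorphism $T_n\to\cC(\La_n)$ whose image contains all $t_{ij}$. Further let
\[\bar e_i:=e_i-\frac1n(e_1+\ldots+e_n),\qquad\theta_n:=\sum_{i=1}^n\tau(\bar e_i),\qquad x_n:=\sum_{i<n}t_{in}.\]
The element $\theta_n$ is defined over $K$, and also over $\cO$ and $F$ if $p\nmid n$.

\begin{lemma}\label{Lid}
For distinct $i,j,k,l$ the following hold.
\begin{enumerate}[label=\rm(\roman*),leftmargin=25pt]
\item $\xi_{ijk}^2=-\frac{11}{16}-\frac12(t_{ij}t_{jk}+t_{jk}t_{ij})$.
\item $4(t_{ij}-t_{jk})\xi_{ijk}=(t_{ij}-t_{jk})[t_{ij},t_{jk}]$.
\item $(\xi_{ijk}-\xi_{ijl})^2=-\frac34-t_{ij}t_{lk}(\xi_{ijk}-\xi_{ijl})$.
\item $t_{ij}\theta_n=-\theta_nt_{ij}$ and $2[\xi_{ijk},\theta_n]=t_{ij}+t_{jk}+t_{ki}$.
\end{enumerate}
\end{lemma}

\begin{proof}
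We work over $K$. Let $\al:=e_i-e_j$, $\be:=e_j-e_k$ and $\ga:=e_k-e_i$. Choose an orthonormal basis of their span with $\al=v_1$ and $\be=-\frac12v_1+\frac{\sqrt3}2v_2$. Then $t_{ij}=c_1$, and $P_{12}$ is a central involution of $C_2\otimes\TL_2$. By \eqref{Etau} and \eqref{Exi},
\[\begin{array}{lll}
t_{jk}=-\frac12c_1+\frac{\sqrt3}2c_2,&\xi_{ijk}=\frac{\sqrt3}4c_1c_2&\text{where }P_{12}=1,\\[2pt]
t_{jk}=c_1,&\xi_{ijk}=-\frac{3\sqrt3}4c_1c_2&\text{where }P_{12}=-1.
\end{array}\]
This gives (i) and (ii). Part (iii) follows from \eqref{Exi}, since $\xi_{ijk}-\xi_{ijl}=\xi(e_i-e_j,e_l-e_k)$ and these two roots are orthonormal.

The first statement of (iv) holds by \eqref{Econj}. For the second, let $\tilde\tau$ be the linear map on the symmetric cube of $K\La_n$ with $\tilde\tau(v^3)=\tau(v)$. By \eqref{Ead}, $[\xi_{ijk},\tau(v)]=3\tilde\tau(v^2\cdot Yv)$, where $Yv:=(\be,v)\al-(\al,v)\be$. The map $Y$ sends $\bar e_i,\bar e_j,\bar e_k$ to $-\be/2,-\ga/2,-\al/2$ and kills the other $\bar e_l$. In the symmetric cube
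\[\bar e_i^2\be+\bar e_j^2\ga+\bar e_k^2\al=-\al\be\ga=-\tfrac13(\al^3+\be^3+\ga^3).\]
So $[\xi_{ijk},\theta_n]=\frac12(\tau(\al)+\tau(\be)+\tau(\ga))$.
\end{proof}

For $n\geq3$ put
\[y_n:=(2n(n-1))^{-1/2},\qquad w_n:=2y_n(e_1+\ldots+e_{n-1}-(n-1)e_n).\]
Then $w_n$ has norm $1$ and is orthogonal to $\La_{n-1}$.

\begin{lemma}\label{Lrec}
For $n\geq2$ we have $2n\theta_n^2=z_{n-1}$. If $n\geq3$ and an orthonormal basis of $K\La_{n-1}$ is extended by $w_n$ to one of $K\La_n$, then
\begin{align}
\theta_n&=\theta_{n-1}+y_n(J_{n-1}-n+2)c_{n-1},\label{Etheta}\\
2(n-1)x_n^2&=z_{n-2}+n(J_{n-1}+1)^2.\label{Ex}
\end{align}
\end{lemma}

\begin{proof}
Note that $\theta_2=0=z_1$. Let $n\geq3$, and write $y,w,J,c$ for $y_n$, $w_n$, $J_{n-1}$, $c_{n-1}$. For $i<n$ let $u_i$ be the vector $\bar e_i$ formed with respect to $n-1$. Then
\[\bar e_i=u_i+yw,\qquad e_i-e_n=u_i+nyw,\qquad\bar e_n=-(n-1)yw.\]
We have $\sum_iu_i=0$ and $\sum_i(u_i,v_a)(u_i,v_b)=\de_{a=b}/2$ for $a,b\leq n-2$. So \eqref{Etau} gives, for $s\in K$,
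\[\sum_{i<n}\tau(u_i+sw)=\theta_{n-1}+\big(s(J-\tfrac{n-2}2)+(n-1)s^3\big)c.\]
Taking $s=y$ and adding $\tau(\bar e_n)=-(n-1)^3y^3c$ gives \eqref{Etheta}. Taking $s=ny$ gives $x_n=\theta_{n-1}+ny(J+1)c$.

The element $\theta_{n-1}$ commutes with $J$ and anticommutes with $c$. By induction we obtain \eqref{Ex}, and also
\[2n(n-1)\theta_n^2=nz_{n-2}+(J-n+2)^2.\]
On each summand of $S_K^{(n-1-k,k)}\da_{\s_{n-2}}$ we have $J=a-2$ and $z_{n-2}=(a-1)b$, where $\{a,b\}=\{n-k,k\}$. The right hand side is then $n(a-1)b+b^2=(n-1)ab$, while $z_{n-1}=ab$. As $\TL_{n-1}$ is semisimple over $K$, this proves $2n\theta_n^2=z_{n-1}$.
\end{proof}

Let $\zeta\in C_N$ be a scalar multiple of $c_1\cdots c_N$ with $\zeta^2=1$. It commutes with even elements of $A(V)$. It commutes with odd elements if $N$ is odd and anticommutes with them if $N$ is even. The next result says that the image of $T_n$ is large.

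\begin{prop}\label{Pkey}
Let $\Bbbk=K$, or let $\Bbbk=F$ and $p\nmid n$. Put $A:=A(\Bbbk\otimes\La_n)$ and $\theta:=\theta_n$, and let $\cT\subseteq A$ be the image of $T_n$. Then
\[\theta A+A\theta\subseteq\cT+\zeta\cT.\]
\end{prop}

\begin{proof}
Let $\fg$ be the span of all $\xi(u,v)$, which is spanned by the $\xi_{1jk}$. Put $\cM:=\cT+\cT\fg$.

{\bf Step 1:} $\cM$ is an algebra. By \eqref{Econj} we have $\fg\cT\subseteq\cT\fg$, and by \eqref{Ead} we have $[\fg,\fg]\subseteq\fg$. So it is enough to show that $\xi_{1ab}\xi_{1cd}\in\cM$, and the order of the factors does not matter. By Lemma \ref{Lid}(i) and (iii), the product of two elements $\xi_{ijk}$ with at least two common indices is in $\cM$. After renaming indices it remains to consider $Z:=\xi_{145}\xi_{123}$.

Since $\xi_{145}-\xi_{245}=\xi_{125}-\xi_{124}$, we have $Z-\xi_{245}\xi_{123}\in\cM$. By Lemma \ref{Lid}(ii), both $(t_{14}-t_{45})\xi_{145}$ and $(t_{45}-t_{52})\xi_{245}$ are in $\cT$. Therefore $(t_{14}-t_{45})Z$ and $(t_{45}-t_{52})Z$ are in $\cM$, and so is their sum $(t_{14}-t_{52})Z$. As $(t_{14}-t_{52})^2=2$, it follows that $Z\in\cM$.

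{\bf Step 2:} $\cM=A$. Let $N:=n-1$ and take an orthonormal basis with $v_1=e_1-e_2$, so that $c_1\in\cM$. By \eqref{Exi}, $\cM$ contains $\TL_N$ and the elements $(2P_{1j}-1)c_j$. If $3\neq0$ in $\Bbbk$ then $2P_{1j}-1$ is invertible and we are done.

In characteristic $3$ we have $2P_{1j}-1=-(1+P_{1j})$. Let $\cJ$ be the ideal of $\TL_N$ generated by the conjugate idempotents $(1+P_{ij})/2$. Then $\cJ c_j\subseteq\cM$ for all $j$ and $\cJ^2=\cJ$, so $C_N\otimes\cJ\subseteq\cM$. Modulo $C_N\otimes\cJ$, formula \eqref{Etau} reads $\tau(\sum a_iv_i)=\sum a_i^3c_i$. The roots span $F\otimes\La_n$, so the vectors obtained by cubing their coordinates span $F^N$. Hence all $c_i$ are in $\cM$.

{\bf Step 3.} For $a\in A$ of parity $|a|$ let $\partial a:=\theta a-(-1)^{|a|}a\theta$. This is a superderivation. By Lemma \ref{Lid}(iv) it kills $\cT$ and maps $\fg$ to $\cT$. So $\partial A\subseteq\cT$ by Step 2. Finally
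\[\partial(\zeta a)=(-1)^{N-1}\zeta\big(\theta a+(-1)^{|a|}a\theta\big),\]
so that both $\theta a$ and $a\theta$ lie in $\cT+\zeta\cT$.
\end{proof}

\section{Restriction to the twisted group algebra}\label{sh}

In this section $n\geq2$, $N:=n-1$ and $\theta:=\theta_n$. Whenever we work over $\cO$ or $F$ we assume $p\nmid n$. An orthonormal basis of a unimodular sublattice of a unimodular $\cO$-lattice can be extended to the whole lattice. So we can fix $v_1,v_2,\ldots$ such that $v_1,\ldots,v_{n-1}$ is an orthonormal basis of $\La_n$ for each $n$ prime to $p$.

Let $U$ be an irreducible $C_N$-module, without grading. It is defined over $\cO$ and has dimension $2^{\lfloor N/2\rfloor}$. If $N$ is odd we choose it so that $\zeta$ acts as $1$. Both parities of $N$ can be treated together as follows.
\begin{itemize}[leftmargin=11pt]
\item If $N$ is odd let $R_n:=T_n$, and let $\iota$ be the automorphism $t_i\mapsto-t_i$.
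\item If $N$ is even let $R_n:=T_n\oplus\zeta T_n$, with $\zeta^2=1$ and $\zeta t_i=-t_i\zeta$, and let $\iota$ be the automorphism $t_i\mapsto-t_i$, $\zeta\mapsto-\zeta$. An $R_n$-module is the same as a $T_n$-supermodule, graded by the eigenspaces of $\zeta$.
\end{itemize}
The twist $M^\iota$ of an $R_n$-module $M$ is the associate module in the first case, and is isomorphic to the parity shift in the second. For a $\TL_N$-module $X$, the $A$-module $U\otimes X$ is an $R_n$-module, on which $\theta r=\iota(r)\theta$ for $r\in R_n$. By Proposition \ref{Pkey}, over $K$ or $F$, each element of $\theta A+A\theta$ acts on all these modules as an element of $R_n$.

\begin{lemma}\label{Lsimple}
Let $X$ be an irreducible $\TL_N$-module over $K$ or $F$ and let $L:=U\otimes X$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=22pt]
\item Every non-zero $R_n$-submodule of $L$ contains $\theta L$, and every proper one is contained in $\ker\theta$.
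\item If $\theta L\neq0$ then $\theta L$ and $L/\ker\theta\cong(\theta L)^\iota$ are irreducible $R_n$-modules. Neither of them is a composition factor of $U\otimes X'$ for an irreducible $X'\not\cong X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A$-module $L$ is irreducible. So $R_nv\supseteq\theta Av=\theta L$ if $v\neq0$, and $R_nv\supseteq A\theta v=L$ if $\theta v\neq0$. This proves (i) and the irreducibility in (ii). Choose $e\in\TL_N$ acting as $1$ on $X$ and as $0$ on $X'$. The sets $\theta Ae$ and $Ae\theta$ annihilate $U\otimes X'$. The first does not annihilate $\theta L$, and the second does not annihilate $L/\ker\theta$.
\end{proof}

\begin{lemma}\label{Lzero}
The $T_n$-module $U\otimes S_K^{(N)}$ is $S((n))$ if $n$ is odd, and is one of its two summands if $n$ is even. For $1\leq j<n/2$ the $R_n$-module $U\otimes S_K^{(N-j,j)}$ is isomorphic to its twist, and as a $T_n$-module it is $S((n-j,j))$.
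\end{lemma}

\begin{proof}
If all $P_{ij}$ act as $1$, then $\tau(v)$ acts as $(v,v)\sum a_ic_i$ for $v=\sum a_iv_i$. So for $j=0$ we have the usual construction of the basic spin modules.

Let $j\geq1$ and $L:=U\otimes S_K^{(N-j,j)}$. By Lemma \ref{Lrec}, $\theta$ is invertible on $L$, so $L\cong L^\iota$. By Lemma \ref{Lsimple}, $L$ is an irreducible supermodule if $n$ is odd and an irreducible self-associate module if $n$ is even. Thus $L\cong S(\la)$ for some $\la$, and $\la\neq(n)$ by Lemma \ref{Lsimple}(ii). Restrict to $T_{n-1}$ and use induction. The strict partitions obtained by removing a node from $\la$ are exactly those of $(n-1-j,j)$ and $(n-j,j-1)$ which are strict. If both are strict then $\la=(n-j,j)$. Otherwise $n=2j+1$, and the only other candidates are $(j+2,j-1)$ with $j\geq2$ and $(j+1,j-1,1)$ with $j\geq3$. Each of these has a second node whose removal leaves a strict partition.
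\end{proof}

From now on we work over $F$. For $0\leq k\leq N/2$ put
\[W_k:=U\otimes S^{(N-k,k)},\qquad L_k:=U\otimes D^{(N-k,k)},\qquad B:=W_0=L_0,\]
and let
\[I_n:=\{0\leq k\leq N/2\mid k\equiv0\text{ or }k\equiv n\}.\]
By Lemma \ref{Lrec}, $\theta^2$ acts on $W_k$ and $L_k$ as $k(n-k)/2n$. So $L_k$ can occur in $W_j$ only if $j$ and $k$ are both in $I_n$ or both outside it. If $k\notin I_n$ then $L_k\cong L_k^\iota$ is an irreducible $R_n$-module by Lemma \ref{Lsimple}. If $k\in I_n$ then $\theta^2L_k=0$.

For $M=U\otimes X$ with $\theta^2M=0$, define the $R_n$-module
\[H(M):=\ker\theta/\theta M.\]

\begin{lemma}\label{LH}
The $R_n$-modules $B$ and $B^\iota$ are irreducible and non-isomorphic, and $\theta B=0$. Any $H(M)$ is a direct sum of copies of $B$ and $B^\iota$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lid}(iv), $t_{ij}+t_{jk}+t_{ki}$ acts as $0$ on $H(M)$. So the action of the $t_{ij}$ extends linearly from the roots to $F\otimes\La_n$. The $t_{ij}$ square to $1$ and anticommute for orthogonal roots, so this linear map satisfies the Clifford relations. Hence $T_n$ acts on $H(M)$ through the Clifford algebra $C_N$ of $F\otimes\La_n$, as it does on $B$. The modules of $C_N$ for $N$ odd, and its supermodules for $N$ even, are semisimple. There are exactly two irreducible ones, namely $B$ and $B^\iota$. Finally the $\bar e_i$ have equal norms and sum $0$, so $\theta B=0$.
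\end{proof}

For $k\in I_n$ let $E_k:=\theta L_k$ and let $h_k$ be the composition length of $H(L_k)$. Then
\begin{equation}\label{EL}
[L_k]=[E_k]+[E_k^\iota]+[H(L_k)].
\end{equation}
By Lemma \ref{Lsimple}, $E_k$ is either $0$ or irreducible and different from $B$ and $B^\iota$. By Lemma \ref{Lzero},
\begin{equation}\label{Ediff}
[W_j:B]-[W_j:B^\iota]=\de_{j=0}.
\end{equation}
By Lemma \ref{LJ} the classes $[S^{(N-j,j)}]$ form a basis of the span of the $[D^{(N-k,k)}]$. Let $\chi_k$ be the coefficient of $[S^{(N)}]$ in $[D^{(N-k,k)}]$. It is $0$ for $k\notin I_n$. By \eqref{EL} and \eqref{Ediff},
\begin{equation}\label{Echi}
[H(L_k):B]-[H(L_k):B^\iota]=\chi_k\qquad(k\in I_n).
\end{equation}
We now show that there is no cancellation in \eqref{Echi}.

\begin{prop}\label{Ppure}
Let $k\in I_n$. Then $H(L_k)$ is a sum of copies of $B$ if $k\equiv0$, and a sum of copies of $B^\iota$ if $k\equiv n$.
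\end{prop}

\begin{proof}
Put $\eta_k:=1$ if $k\equiv0$ and $\eta_k:=-1$ if $k\equiv n$. By \eqref{Echi} we always have $h_k\geq\eta_k\chi_k$, and the claim is equivalent to $h_k=\eta_k\chi_k$. We use induction on $n$. The case $k=0$ is clear, so let $k>0$, and hence $n>p$. Put $D:=D^{(N-k,k)}$.

Let $2\leq n'<n$ with $p\nmid n'$, and mark the objects attached to $n'$ by a prime. Add up the dimensions of the basic spin composition factors of the $T_{n'}$-module $L_k$. The result is at least $h_k\dim U$, because $B\da_{T_{n'}}$ has only basic spin factors. It can be computed exactly by first restricting $L_k$ to $C_{N'}\otimes\TL_{N'}$. This gives
\begin{equation}\label{Eineq}
h_k\leq\sum_{l\in I_{n'}}[D\da_{\s_{N'}}:D^{(N'-l,l)}]\,h'_l.
\end{equation}
The composition factors counted here are those killed by $z_{N'}$.

{\bf Case 1:} $n\not\equiv1$. Take $n'=n-1$. By \eqref{Ez} the factors counted in \eqref{Eineq} are those of $\Res_{N-1}D$. The partition $(N-k,k)$ has exactly one normal node of residue $N-1$. It lies in the first row if $k\equiv0$ and in the second row if $k\equiv n$. So $\Res_{N-1}D\cong D^{(N'-l,l)}$ by Lemma \ref{LK}, with $l=k$ or $l=k-1$ respectively, and $\eta'_l=\eta_k$.

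The node $(2,1)$ has residue $-1\not\equiv N-1$. So $[S^{(N')}]$ appears in the Specht expansion of $[\Res_{N-1}S^{(N-j,j)}]$ only for $j=0$, and therefore $\chi'_l=\chi_k$. Thus $h_k\leq h'_l=\eta'_l\chi'_l=\eta_k\chi_k$.

{\bf Case 2:} $n\equiv1$, and $k\equiv1$ or $k=N/2$. Take $n'=n-2$. The only normal node of $(N-k,k)$ has residue $-2$. So $D\da_{\s_{N-1}}=\Res_{-2}D$ is $D^{(N-k-1,k)}$ if $k\equiv1$ and $D^{(k,k-1)}$ if $k=N/2$. By \eqref{Ez} the factors counted in \eqref{Eineq} are those of $\Res_{-1}\Res_{-2}D$. In both cases this module is $D^{(N'-l,l)}$ with $l=k-1$, by Lemma \ref{LK}, and $\eta'_l=-\eta_k$.

Let $\chi^*$ be the coefficient of $[S^{(N-1,1)}]$ in $[D]$. The coefficient of $[S^{(N-1)}]$ in $[\Res_{-1}D]=0$ is $\chi_k+\chi^*$, so $\chi^*=-\chi_k$. Since $2\notin I_n$, the class $[S^{(N-2,2)}]$ does not appear in $[D]$. Comparing coefficients of $[S^{(N-2)}]$ in $[D\da_{\s_{N-2}}]$ gives $\chi'_l=\chi_k+2\chi^*=-\chi_k$. Again $h_k\leq h'_l=\eta'_l\chi'_l=\eta_k\chi_k$.

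{\bf Case 3:} $n\equiv1$, $k\equiv0$ and $k<N/2$. Then $N-2k\geq p$, and $(N-k,k+1)$ has two normal nodes, both of residue $-1$. Consider the $\TL_N$-module
\[X:=D^{(N-k,k+1)}\da_{\s_N}=\Res_{-1}D^{(N-k,k+1)}.\]
By Lemma \ref{LK} it has head and socle $D$, and $[X:D]=2$. By \eqref{Ez}, $z_N$ acts on $X$ as $J_{N+1}+1$, so it is a non-zero endomorphism with square $0$. Its image and its kernel then each contain $D$ exactly once. Hence the image is $\soc X$ and the kernel is $\rad X$.

Let $D^{(N-l,l)}$ be a composition factor of $\rad X/\soc X$. Then $l\in I_n$, $l\leq k+1$ by the branching rule for Specht modules, and $\eps_{-1}((N-l,l))=0$ by Lemma \ref{LK}. If $l\equiv0$ then $l\leq k<N/2$, and $(1,N-l)$ is a normal node of residue $-1$, a contradiction. So $l\equiv1$.

Put $M:=U\otimes X$, $M_1:=U\otimes\rad X$ and $M_2:=U\otimes\soc X$. Then $M/M_1\cong L_k$, $M_1=\ker\theta^2$ and $M_2=\theta^2M$. The functor $H$ sends short exact sequences to sequences which are exact in the middle. So, by Case 2, $H(M_1/M_2)$ is a sum of copies of $B^\iota$.

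If $v\in M$ and $\theta v\in M_1$ then $\theta(\theta v)\in M_2$. If $v\in\theta M+M_1$ then $\theta v\in\theta M_1+M_2$. So $v\mapsto\theta v$ induces a homomorphism
\[H(M/M_1)^\iota\to H(M_1/M_2).\]
It is injective. Indeed, suppose that $\theta v=\theta u+\theta^2w$ with $u\in M_1$ and $w\in M$. Then $v-u-\theta w\in\ker\theta\subseteq M_1$, so $v\in\theta M+M_1$. It follows that $H(L_k)$ is a sum of copies of $B$.
\end{proof}

\begin{lemma}\label{Lbasic}
Let $j\in I_n$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=25pt]
\item $[W_j:B]=1$ and $[W_j:B^\iota]=\de_{j>0}$.
\item $h_j\leq1$, with equality if $n-2j<p$.
\item $E_j=0$ if and only if $j=0$, or $p=3$ and $j=\lfloor N/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r_j:=n-2j$. By Lemma \ref{LJ} and Proposition \ref{Ppure}, with sums over $k\in I_n$,
\begin{equation}\label{Esum}
[W_j:B]=\sum_{k\equiv0}f(r_k,r_j)h_k,\qquad[W_j:B^\iota]=\sum_{k\equiv n}f(r_k,r_j)h_k.
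\end{equation}
Let $j<j'$ be consecutive elements of $I_n$, and let $0<a<p$ satisfy $a\equiv r_j$. Then $j'=j+a$ and $r_{j'}=r_j-2a>0$. We claim that
\[f(r_k,r_j)=f(r_k,r_{j'})\qquad\text{if }k\in I_n\text{ and }k\equiv j.\]
The last digit of $r_k$ is $a$. If $r_k<p$ then both sides are $0$. If $r_k=wp+a$ with $w\geq1$, then $f(r_k,s)=1$ exactly when $s=w'p\pm a$ with $f(w,w')=1$, and the claim follows.

So one of the two multiplicities in \eqref{Esum} is the same for $j$ and $j'$. It is the first if $j\equiv0$ and the second if $j\equiv n$. The two multiplicities are $1$ and $0$ for $j=0$, and they are equal for $j>0$ by \eqref{Ediff}. Part (i) follows by induction on $j$.

The inequality in (ii) follows from (i) and \eqref{Esum}. If $r_j<p$, then the above description of $f$ shows that $f(r_k,r_j)=0$ for $k\equiv j$ with $k<j$. So $h_j=1$ by (i) and \eqref{Esum}.

By \eqref{EL}, $E_j=0$ if and only if $\dim D^{(N-j,j)}=h_j$. For $j>0$ this forces $D^{(N-j,j)}$ to be the sign module, whose label has $\min\{N,p-1\}$ parts. As $1\notin I_3$, we get $p=3$, and then $j=\lfloor N/2\rfloor$. Conversely, for $p=3$ and $j=\lfloor N/2\rfloor$ the module $D^{(N-j,j)}$ is the sign module, and $h_j=1$ by (ii).
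\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s1}

Put $D'_0:=B$. For $k\geq1$ put $D'_k:=L_k$ if $k\notin I_n$ and $D'_k:=E_k$ if $k\in I_n$. By Lemma \ref{Lbasic}(iii), and since $\lfloor N/2\rfloor\in I_n$ when $p=3$, we have $D'_k\neq0$ exactly for $k\leq m$. By Lemma \ref{Lsimple} these $R_n$-modules are irreducible and pairwise non-isomorphic, even up to twisting by $\iota$. Lemmas \ref{LJ} and \ref{Lbasic} and \eqref{EL} give
\begin{align*}
[W_j]&=\sum_{k=1}^mf(n-2k,n-2j)[D'_k]&&(j\notin I_n),\\
[W_j]&=[B]+[B^\iota]+\sum_{k=1}^mf(n-2k,n-2j)([D'_k]+[(D'_k)^\iota])&&(0<j\in I_n).
\end{align*}
By Lemma \ref{Lzero}, $W_j$ is a reduction modulo $p$ of $S((n-j,j))$ for $j\geq1$.

If $n$ is odd, then the $D'_k$ are irreducible supermodules, $\iota$ is the parity shift, and $S((n))$ reduces to $B$. This gives the stated formula with $D'_k$ in place of $D_k$.

If $n$ is even, then the $D'_k$ are irreducible modules. By Lemma \ref{Ltype}, the corresponding irreducible supermodule is $D'_k$ for $k\notin I_n$ and $D'_k\oplus(D'_k)^\iota$ for $k\in I_n$. Also $S((n))$ reduces to $B\oplus B^\iota$. Again we obtain the stated formula.

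In both cases the $k$-th supermodule occurs in $S((n-k,k))$ and in no $S((n-j,j))$ with $j<k$. It is therefore $D_k$.\qed

\section{Proof of Theorem \ref{T2}}\label{s2}

Now let $p\mid n$ and $N:=n-2$. We use the notation of Section \ref{sh} for $n-1$. Thus $\theta=\theta_{n-1}$ and $A=C_N\otimes\TL_N$, and $I_{n-1}$ consists of the $k\leq N/2$ with $k\equiv0$ or $-1$. We put $W_j:=0$ for $j>N/2$. Define $R_n\supseteq R_{n-1}$ and $\iota$ as in Section \ref{sh}, using this value of $N$.

The lattice $\La_{n-1}\oplus\cO w_n$ has orthonormal basis $v_1,\ldots,v_N,w_n$. As in the proof of Lemma \ref{Lrec} we have $e_i-e_n=u_i+ny_nw_n$, and now $u_i\in\La_{n-1}$ and $ny_n\in\fm$. So this lattice contains $\La_n$, and $T_n$ maps to $C_{N+1}\otimes\TL_{N+1}$ over $\cO$. Modulo $\fm$ the element $t_{in}$ becomes $\tau(u_i)\in A$. We obtain a homomorphism $T_n\to A$ over $F$ which extends the given one on $T_{n-1}$ and satisfies
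\[x_n\mapsto\theta.\]
In this way $W_j$ and $L_k$ become $R_n$-modules.

An irreducible $C_{N+1}$-module restricts to $C_N$ as $U$ if $N$ is even, and as the sum of $U$ and its associate if $N$ is odd. Apply Lemma \ref{Lzero} and the branching rule for Specht modules. In the Grothendieck group of ungraded $T_n$-modules we get, for $j\geq1$,
\begin{equation}\label{ES}
[S((n-j,j))]=\begin{cases}[W_j]+[W_{j-1}],&n\text{ even},\\ [W_j]+[W_{j-1}]+[W_j^\iota]+[W_{j-1}^\iota],&n\text{ odd}.\end{cases}
\end{equation}
In the same way $[S((n))]$ is $2[B]$ if $n$ is even and $[B]+[B^\iota]$ if $n$ is odd.

\begin{lemma}\label{Lspecial}
Let $0\leq k\leq N/2$. If $k$ is not special then $L_k$ is an irreducible $R_n$-module. If $k$ is special then $k\in I_{n-1}$, $E_k$ is an $R_n$-submodule of $L_k$, and in the Grothendieck group of $R_n$-modules
\[[L_k]=[E_k]+[E_k^\iota]+\begin{cases}h_k[B],&p\mid k,\\ [B^\iota],&k=N/2.\end{cases}\]
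\end{lemma}

\begin{proof}
If $k=0$ or $k\notin I_{n-1}$ then $k$ is not special, and $L_k$ is already irreducible over $R_{n-1}$. So let $0<k\in I_{n-1}$. Put $t:=t_{n-1,n}$ and $x:=x_{n-1}$. By \eqref{Econj} we have $tx_nt=t-x$. Hence on $L_k$
\begin{equation}\label{Et}
t\theta+xt=1.
\end{equation}

We first show that $x$ is invertible on $L_k$ if and only if $k$ is special. Since $p\nmid(n-1)(n-2)$, we have $v_N=\pm w_{n-1}$, and \eqref{Ex} for $n-1$ holds over $F$. On $L_k$ we have $z_N=0$, and so $z_{N-1}=J_N+3$ by \eqref{Ez}. This gives
\[4x^2=(J_N+2)(J_N-1).\]
The removable nodes of $(N-k,k)$ have residues in $\{-2,-3\}$, and the right hand side is non-zero at $J_N=-3$. By Lemma \ref{LK}, $x$ is therefore invertible exactly when there is no normal node of residue $-2$. If $k\equiv0$, the removable node of residue $-2$ is $(2,k)$, and it is not normal. If $k\equiv-1$, the only candidate is $(1,N-k)$, which is normal if and only if $k<N/2$. This proves the assertion.

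Suppose that $L_k$ has a proper non-zero $R_n$-submodule $Y$. By Lemma \ref{Lsimple}(i), $\theta$ acts as $0$ on $Y$ and on $L_k/Y$. By \eqref{Et}, $x$ is invertible on both, so $k$ is special.

Conversely let $k$ be special. By \eqref{Et}, $t$ acts on $\ker\theta$ as $x^{-1}$. So every $R_{n-1}$-submodule of $\ker\theta$ is an $R_n$-submodule. Refine $0\subseteq E_k\subseteq\ker\theta\subseteq L_k$ to an $R_{n-1}$-composition series. It is then an $R_n$-composition series. On each factor, and also on $B$, the element $\theta$ acts as $0$ and so $t$ acts as $x^{-1}$. Hence $R_{n-1}$-isomorphisms between these modules and their twists are $R_n$-isomorphisms. The formula now follows from \eqref{EL}, Proposition \ref{Ppure} and Lemma \ref{Lbasic}(ii).
\end{proof}

Put $D'_k:=E_k$ if $k$ is special and $D'_k:=L_k$ otherwise. If $p=3$ then $\lfloor N/2\rfloor$ is special. So $D'_k\neq0$ exactly for $k\leq m$, by Lemma \ref{Lbasic}(iii). These $R_n$-modules are irreducible. By Lemma \ref{Lsimple}(ii), applied to their restrictions to $R_{n-1}$, they are pairwise non-isomorphic even up to twisting.

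By Lemma \ref{Lspecial}, the multiplicity of the $R_n$-module $B$ in $W_j$ is the first sum in \eqref{Esum}, taken for $n-1$. So it is given by Lemma \ref{Lbasic}(i). The module $B^\iota$ occurs only in $L_{N/2}$. Hence, for $0\leq j<n/2$ and with sums over $1\leq k\leq m$,
\begin{equation}\label{EW}
\begin{split}
[W_j]={}&(\de_{j\equiv0}+\de_{j\equiv-1})[B]+\de_{j=n/2-1}[B^\iota]\\
&+\sum_{k\text{ not special}}d_{j,k}[D'_k]+\sum_{k\text{ special}}d_{j,k}([D'_k]+[(D'_k)^\iota]).
\end{split}
\end{equation}
(For $j=(n-1)/2$ both sides are $0$.)

If $n$ is even then the $D'_k$ are irreducible supermodules. If $n$ is odd then the $D'_k\oplus(D'_k)^\iota$ are irreducible supermodules, by Lemma \ref{Ltype}. Distinct irreducible supermodules have no common ungraded composition factor, so \eqref{ES} determines the multiplicities of supermodules. Substituting \eqref{EW} into \eqref{ES} gives the formula in the theorem. As in Section \ref{s1}, triangularity identifies the $k$-th supermodule with $D_k$.\qed

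\section{Proof of Theorem \ref{T3}}\label{s3}

If $p\mid j(n-j)$ then elements of cycle type $(n-j,j)$ are $p$-singular, so $S_j^+$ and $S_j^-$ have the same Brauer character. From now on let $p\nmid j(n-j)$. Then $h_{p'}((n-j,j))=2$, so by Lemma \ref{Ltype} each composition factor $D_k$ splits over $G$ as claimed.

{\bf Case 1:} $p\nmid n$. We use the notation of Section \ref{s1}. The element $\varphi:=\zeta\theta$ commutes with the action of $G$ on any $U\otimes X$. It anticommutes with $\zeta$ if $n$ is odd and with $t_1$ if $n$ is even. On $U\otimes S_\cO^{(N-j,j)}$ we have $\varphi^2=(-1)^nj(n-j)/2n$, a unit. So this lattice is the sum of two non-zero eigenlattices of $\varphi$, which are forms of $S_j^\pm$. In the same way the two eigenspaces of $\varphi$ on $L_k$, for $k\notin I_n$, are the modules $D_k^\pm$.

Choose a square root of each non-zero element of $F$. In each case label by $+$ the eigenspace whose eigenvalue is, or reduces to, the chosen root. Taking eigenspaces is exact, so (i) follows from Lemma \ref{LJ}.

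{\bf Case 2:} $p\mid n$. We use the notation of Section \ref{s2}. For an $R_n$-module $M$ define a $G$-module $M^+$ as follows. It is $M$ itself if $n$ is odd, and the $1$-eigenspace of $\zeta$ if $n$ is even. Put $M^-:=(M^\iota)^+$ and $D_k^\pm:=(D'_k)^\pm$.

Let $\widehat U$ be an $\cO$-form of an irreducible $C_{N+1}$-module. If $n$ is even, choose it so that $c_{N+1}$ acts as $\zeta\in C_N$. By Lemma \ref{Lzero}, $\widehat U\otimes S_\cO^{(N+1-j,j)}$ is a form of $S((n-j,j))$. By \eqref{Etheta} the operator
\[\varphi:=y_n^{-1}\zeta c_{N+1}\theta_n=y_n^{-1}\zeta c_{N+1}\theta_{n-1}+\zeta(J_{N+1}-n+2)\]
preserves this lattice, and as $y_n^{-1}\in\fm$ it reduces to $\zeta(J_{N+1}+2)$. If $n$ is odd then $\zeta c_{N+1}$ anticommutes with all odd elements and has square $-1$. If $n$ is even then $\zeta c_{N+1}$ acts as $1$. In both cases $\varphi$ commutes with $G$, and by Lemma \ref{Lrec}
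\[\varphi^2=(n-1)j(n-j)\equiv j^2\not\equiv0.\]

Since $j\not\equiv-j$, the restriction of $S^{(N+1-j,j)}$ to $\s_N$ is the direct sum of $S^{(N-j,j)}$ and $S^{(N+1-j,j-1)}$. On these summands $J_{N+1}+2$ acts as $-j$ and $j$ respectively. So modulo $\fm$ the eigenspace of $\varphi$ for the eigenvalue $\mp j$ is
\[W_j^\pm\oplus W_{j-1}^\mp.\]
In particular both eigenlattices of $\varphi$ are non-zero, and so they are forms of the modules $S_j^\pm$. Labeling these accordingly, we have $[S_j^\pm]=[W_j^\pm]+[W_{j-1}^\mp]$. Part (ii) now follows from \eqref{EW}, since $j\not\equiv0$.\qed

\end{document}
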